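\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Additive polynomials and the stability theorem for valued fields of characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A valued field of characteristic $p$ has optimal approximation if the distance from any element to the image of any additive polynomial in several variables is attained. We prove that, among complete real-valued fields of finite degree of imperfection, this property passes to function fields without transcendence defect. It therefore holds at all Abhyankar points over algebraically closed or spherically complete ground fields.

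Consequences include extensions of the stability theorem of Grauert--Remmert and Kuhlmann to division algebras and to torsors defined by additive equations. The proofs use a unipotent Hopf algebra attached to a maximal immediate extension.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\subsection{Optimal approximation}
Let $K$ be a valued field of characteristic $p>0$. We say that $K$ has \emph{optimal approximation} if, for every additive polynomial $f=\sum_{i,j}c_{ij}X_i^{p^j}\in K[X_1,\dots,X_n]$ and every $a\in K$, the function $x\mapsto|f(x)-a|$ attains its infimum on $K^n$.

This property arose in the model theory of $\mathbb F_p((t))$. Kuhlmann \cite{K01} showed that being henselian and defectless, with the right residue field and value group, does not determine the theory of this field. His obstruction is a failure of optimal approximation for
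\begin{equation}\label{eq:kuhlmann}
X_0^p-X_0+tX_1^p+\cdots+t^{p-1}X_{p-1}^p.
\end{equation}
Van den Dries and Kuhlmann \cite{DK} then proved optimal approximation for $\mathbb F_q((t))$. Anscombe and Kuhlmann \cite{AK} extended this to extremal fields of finite degree of imperfection. Over a perfect field the question reduces to polynomials in one variable.

Being defectless is inherited by function fields without transcendence defect. This is the stability theorem of Grauert--Remmert \cite{GR}, generalised by Kuhlmann \cite{K10}, and it is one of the two main inputs to the model theory of tame fields \cite{K16}. To treat imperfect fields in the same way, one needs to know whether optimal approximation is inherited too. Extremality cannot answer this question, since an extremal field with nontrivial divisible value group has a large residue field \cite{AKP}, and that fails after one Gauss extension.

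We answer the question for complete fields of rank one. From now on valuations are real-valued, and may be trivial. A field is \emph{F-finite} if $[K:K^p]<\infty$. A finitely generated valued extension $L_0/K$ is \emph{Abhyankar} if its transcendence degree equals the transcendence degree of the residue extension plus the rational rank of $|L_0^\times|/|K^\times|$.

\begin{theorem}[See Thm.~\ref{thm:stability}]\label{intro:main}
Let $K$ be a complete, F-finite valued field of characteristic $p$, and $L$ the completion of an Abhyankar extension of $K$. If $K$ has optimal approximation, then so does $L$.
\end{theorem}

The hypothesis holds if $K$ is algebraically closed or spherically complete (Corollary \ref{cor:examples}). For instance, if $K$ is algebraically closed and nontrivially valued, the theorem applies to the completion of $K(T)$ for the Gauss norm. This field is not perfect, extremal, or spherically complete.

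\subsection{Division algebras and additive equations}
The next result shows that Theorem \ref{intro:main} gives considerably more than the absence of defect in finite field extensions.

\begin{theorem}[See Prop.~\ref{prop:division}, Thm.~\ref{thm:criteria} \& Corol.~\ref{cor:torsors}]\label{intro:applications}
Let $L$ be a complete, F-finite valued field of characteristic $p$ with optimal approximation. Then:
\begin{enumerate}
\item Every finite-dimensional division algebra $D$ over $L$ is defectless: $[D:L]$ is the product of its residue degree and its ramification index.
\item A finite system of equations $f_l(x)=a_l$ over $L$, with each $f_l$ additive, which has a solution in an immediate extension of $L$ already has one in $L$.
\end{enumerate}
\end{theorem}

\subsection{The Hopf algebra of a maximal immediate extension}
Let $C$ be a maximal immediate extension of $K$. The two fields have the same graded residue field $\kappa$. Because of this, the graded reduction of $C\otimes_KC$ is a Hopf algebra over $\kappa$, whose primitive elements form the module $N=\gr(C/K)$. The Frobenius $F$ acts on $N$, and this action decides the approximation problem.

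\begin{theorem}[See Thm.~\ref{thm:criteria}]
For a complete, F-finite valued field $K$ of characteristic $p$, the following are equivalent:
\begin{enumerate}
\item $K$ has optimal approximation.
\item Optimal approximation holds for the critical polynomials of Definition \ref{def:critical}, of which \eqref{eq:kuhlmann} is the model.
\item Every finitely generated graded $\kappa[F]$-submodule of $N$ is free.
\end{enumerate}
\end{theorem}

To deduce Theorem \ref{intro:main}, we rewrite a critical equation over $K(T)$ as a fixed point problem for a Cartier operator. Iteration gives ever better approximate solutions, while their degrees in $T$ stay bounded. Any obstruction therefore comes from the ground field.

Several of the tools are borrowed. Graded reductions were developed by Temkin \cite{Tem}, and the coalgebra structure on $C\otimes_KC$ is Sweedler's. The contraction of degrees by Cartier operators is used as in Christol's theorem and in Anderson's work \cite{And}. The simple extensions in Section \ref{sec:descent} are Kaplansky's extensions of transcendental type \cite{Kap}.

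The results have definite limits. We do not treat higher rank or infinite degree of imperfection. We also fall short of the problem which motivates the subject, namely a complete axiomatisation of $\mathbb F_p((t))$. The question answered by Theorem \ref{intro:main} is one part of that programme; we do not know of a place where it is stated as a conjecture.

\subsection{Guide}
Section \ref{sec:prelim} collects elementary facts and may be consulted as needed. Section \ref{sec:hopf} constructs the Hopf algebra. Section \ref{sec:criteria} proves the criteria and Theorem \ref{intro:applications}, and Section \ref{sec:stability} proves Theorem \ref{intro:main}.

\section{Conventions and preliminary results}\label{sec:prelim}
All fields have characteristic $p$, all norms are ultrametric, and $K$ is a complete valued field.

\subsection{Normed spaces}
For a normed space $V$ put
\[\gr V=\bigoplus_{r>0}\{v:\|v\|\le r\}/\{v:\|v\|<r\}.\]
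The class of $v\ne0$ in degree $\|v\|$ is its \emph{leading term}. The ring $\kappa=\gr K$ is a domain in which every nonzero homogeneous element is invertible. We write $k$ for its ordinary fraction field. An extension $K'/K$ is immediate exactly when $\gr K'=\kappa$.

A finite-dimensional normed space is \emph{cartesian} if it has an orthogonal basis, or equivalently if $\dim_\kappa\gr V=\dim_KV$. A subspace of a cartesian space is cartesian and has an orthogonal complement; this does not need completeness. We also use the following standard facts \cite{BGR,vR}.
\begin{enumerate}
\item Let $\dim_KV<\infty$ and $0<t<1$. Then $V$ has a \emph{$t$-orthogonal} basis, meaning that $\|\sum c_ie_i\|\ge t\max|c_i|\|e_i\|$. Every subspace is the image of a projection of norm $\le t^{-1}$.
\item For such a basis, the tensor norm satisfies $\|\sum e_i\otimes w_i\|\ge t\max\|e_i\|\|w_i\|$. Tensor products preserve isometric embeddings and quotient norms, and extension of scalars is transitive.
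\item Over a spherically complete field, every finite-dimensional normed space is cartesian and spherically complete.
\item Every valued field has a spherically complete immediate extension. These are its maximal immediate extensions.
\end{enumerate}
Tensor products always carry the tensor norm.

\subsection{Additive polynomials}
Give the variables $X_i$ degrees $\rho_i\in\R_{>0}$, and let $\overline\Phi\neq0$ be a homogeneous additive polynomial over $\kappa$. Its \emph{principal part} $\sum c_iX_i^{q_i}$ is the sum of the highest terms in the variables which occur. We call $\overline\Phi$ \emph{anisotropic} if its principal part, as a polynomial in these variables, has no nontrivial zero with homogeneous entries in $\kappa$, of any degrees. The first part of the next lemma is the usual Euclidean algorithm for $p$-polynomials (cf.~\cite[App.~B]{CGP}).

\begin{lemma}\label{lem:euclid}
\begin{enumerate}
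\item Any $\overline\Phi$ becomes anisotropic after finitely many homogeneous substitutions $X_j\mapsto X_j+cX_i^{p^e}$ with $i\ne j$. The same holds over an ungraded field.
\item Suppose that $\overline\Phi$ is anisotropic and involves all its variables. If $g_i\in k[Y_1,\dots,Y_m]$ have no constant term and $\overline\Phi(g)=0$, then $g=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Suppose $\sum c_j\xi_j^{q_j}=0$ nontrivially. We may assume that the nonzero summands all have the same degree. Among the indices with $\xi_i\neq0$, choose one with $q_i$ maximal. For the other such indices substitute $X_j\mapsto X_j+\xi_j(X_i/\xi_i)^{q_i/q_j}$. This lowers the degree in $X_i$ and leaves the other degrees unchanged, so the process terminates.

(ii): The principal part has no nontrivial zero over $k$. Indeed, with $q=\max q_i$, we may clear denominators by the scaling $\xi_i\mapsto h^{q/q_i}\xi_i$ and then take components of highest degree. Now fix a monomial order. If $g\ne0$, the largest of the leading monomials of the $g_i^{q_i}$ has a nonzero coefficient in $\overline\Phi(g)$.
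\end{proof}

Let $\kappa[F]$ be the twisted polynomial ring with $Fc=c^pF$. In a graded $\kappa[F]$-module, $F$ sends degree $r$ to degree $r^p$. Such a module is called \emph{locally free} if each finitely generated graded submodule is free on homogeneous generators.

\begin{corollary}\label{cor:free}
A graded $\kappa[F]$-module $M$ is locally free if and only if the following holds: whenever $\overline\Phi$ is anisotropic, involves all its variables, and vanishes at $\xi\in\prod_iM_{\rho_i}$, then $\xi=0$.
\end{corollary}
\begin{proof}
A finitely generated free module consists of the additive polynomials in its generators, so necessity follows from Lemma \ref{lem:euclid}(ii). Conversely, take a shortest list of homogeneous generators of a finitely generated graded submodule. If there were a relation, Lemma \ref{lem:euclid}(i) would make it anisotropic after a change of generators. One of the new generators would then be zero.
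\end{proof}

An additive polynomial $\Phi=\sum c_{ij}X_i^{p^j}$ over $K$ has \emph{level} $r$, for radii $\rho_i$, if $|c_{ij}|\rho_i^{p^j}\le r$ for all $i,j$. The terms for which equality holds define its reduction $\overline\Phi$ over $\kappa$.

\begin{definition}\label{def:critical}
Such a $\Phi$ is \emph{critical} if its principal part $P=\sum c_iX_i^{q_i}$ involves all the variables, $|c_i|\rho_i^{q_i}=r$ for all $i$, and $\overline\Phi$ is anisotropic. In this case put $\nu(x)=\max_i(|x_i|/\rho_i)^{q_i}$.
\end{definition}

The function $\nu$ is ultrametric. For $x$ in $K$ or in any immediate extension,
\begin{equation}\label{eq:critical}
|P(x)|=r\,\nu(x),\qquad |\Phi(x)-P(x)|\le r\max\{1,\nu(x)^{1/p}\}.
\end{equation}
In particular, $|\Phi(x)|=r\,\nu(x)$ whenever $\nu(x)>1$.

\begin{lemma}\label{lem:rounding}
Let $\Psi_1,\dots,\Psi_m$ be additive polynomials of levels $r_1,\dots,r_m$, for the same radii $\rho_i$. There is $t>1$ with the following property. If $|b_l|\le r_l$ and the inequalities
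\[|\Psi_l(z)-b_l|<r_l\qquad(1\le l\le m)\]
have a solution with all $|z_i|\le t\rho_i$, then they have one with all $|z_i|\le\rho_i$.
\end{lemma}
\begin{proof}
We use induction on the number of variables. For $t$ close to $1$, terms which disappear in the reductions do not affect the inequalities. If all the reductions vanish, then $z=0$ is a solution.

Otherwise, say $\overline\Psi_1\neq0$, and lift the substitutions of Lemma \ref{lem:euclid}(i). They preserve the polydisc with radii $\rho_i$, and they carry the one with radii $t\rho_i$ into one with radii $t^e\rho_i$, for a fixed $e$. So we may assume that $\Psi_1$ is a critical polynomial in $z_1,\dots,z_s$, with $s\geq1$.

Any solution has $|\Psi_1(z)|\le r_1$, whence $|z_i|\le\rho_i$ for $i\le s$ by \eqref{eq:critical}. Fix these coordinates, absorb their contributions into the $b_l$, and apply the inductive hypothesis. This is legitimate because $t$ does not depend on the $b_l$.
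\end{proof}

\subsection{Approximable extensions}
\begin{definition}
A valued extension $K'/K$ is \emph{approximable} if the following holds. Given $z\in K'^m$, finitely many $g_l\in K[Z_1,\dots,Z_m]$, and reals $s_l>0$ with $|g_l(z)|\le s_l$, there is $z'\in K^m$ with $|g_l(z')-g_l(z)|<s_l$ for all $l$.
\end{definition}

Thus nonzero values can be reproduced up to their leading terms, and zero values can be made arbitrarily small. The notion is transitive and is unaffected by completing $K'$.

\begin{lemma}\label{lem:ec}
If $K'/K$ is approximable, then a finite system of polynomial equations over $K$ with a solution in $K'$ has one in $K$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_e\in K$ be linearly independent over $K^p$. Since $K$ is complete, there is $c>0$ with $|\sum u_ix_i^p|\ge c\max|x_i|^p$ on $K^e$. This inequality persists over $K'$ by approximability. Hence $K'/K$ is separable.

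A solution $z\in K'^m$ is therefore a smooth point of its Zariski closure $Z$ over $K$. Choose $g_1,\dots,g_d\in I(Z)$, a maximal Jacobian minor $J$ of them, and a polynomial $h$, such that $J(z)h(z)\ne0$ and $hI(Z)\subseteq(g_1,\dots,g_d)$. There are points $z'$ in a fixed bounded subset of $K^m$ with
\[|J(z')|=|J(z)|,\qquad|h(z')|=|h(z)|,\]
and with all $g_i(z')$ arbitrarily small. Newton's method gives a nearby common zero of the $g_i$ at which $h\neq0$. It lies in $Z(K)$.
\end{proof}

\subsection{Unipotent groups}\label{sec:groups}
An algebraic group over a field is \emph{split unipotent} if it is a successive extension of copies of $\Ga$. We use the following facts \cite[App.~B]{CGP}, \cite[Ch.~IV]{DG}.
\begin{enumerate}
\item Split unipotent groups are affine spaces as schemes, and their quotients and extensions are split unipotent.
\item A smooth connected unipotent group is split if it is generated by images of affine spaces through the identity. Indeed, its quotient by the maximal split subgroup is wound, so receives only constant maps from affine spaces.
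\item A smooth commutative unipotent group killed by $p$ embeds in some $\Ga^m$. A proper closed subgroup scheme of $\Ga^m$ is killed by a nonzero additive polynomial.
\item A closed subgroup scheme of a unipotent group $H$ is determined by its invariants in $\mathcal O(H)$. Indeed, it is the stabiliser of a line in some representation by Chevalley's theorem. Having no characters, it is the stabiliser of a vector.
\end{enumerate}

\section{The Hopf algebra of a maximal immediate extension}\label{sec:hopf}
Fix a maximal immediate extension $C$ of $K$. Unadorned tensor products are over $K$.

\subsection{Construction and primitive elements}
For a normed $K$-space $V$ put $\omega(V)=\gr(V\otimes C)$. Finite-dimensional normed $C$-spaces are cartesian. Hence $\dim_\kappa\omega(V)=\dim_KV$ for finite-dimensional $V$, and $\omega(V\otimes W)=\omega(V)\otimes_\kappa\omega(W)$. For the same reason, $\omega$ is exact on sequences of finite-dimensional spaces carrying the subspace and quotient norms.

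Put $R=\omega(C)=\gr(C\otimes C)$. The two maps $\gr C\to R$ agree, because $\gr C=\gr K$. The identification $V\otimes C\otimes C=(V\otimes C)\otimes_C(C\otimes C)$ gives
\[\gr(V\otimes C\otimes C)=\omega(V)\otimes_\kappa R.\]
The map $\iota:v\otimes c\mapsto v\otimes1\otimes c$ therefore induces a $\kappa$-linear map
\[\omega(V)\longrightarrow\omega(V)\otimes_\kappa R.\]
For $V=C$ this is a comultiplication on $R$. Multiplication $C\otimes C\to C$ induces a counit $\varepsilon$, and exchanging the factors induces an antipode. The required identities hold before taking $\gr$. Thus $R$ is a commutative graded Hopf algebra over $\kappa$, and $\omega$ is a tensor functor to $R$-comodules.

\begin{lemma}\label{lem:invariants}
The invariants of $\omega(V)$ are $\gr V$.
\end{lemma}
\begin{proof}
Clearly $\gr V$ is invariant. Let $w\in V\otimes C$ have an invariant leading term, so that $\|\iota(w)-w\otimes1\|<\|w\|$. Choose a finite-dimensional subspace $C_0\subseteq C$ containing $1$ with $w\in V\otimes C_0$. Let $\pi:C_0\to K$ be a projection of norm close to $1$. Applying $\pi$ to the last factor gives $\|(1\otimes\pi)(w)-w\|<\|w\|$, and $(1\otimes\pi)(w)\in V$.
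\end{proof}

Let $N\subseteq R$ be the graded $\kappa[F]$-module of primitive elements, with $F$ acting by $p$-th powers. For $y\in C$ write $\delta y=y\otimes1-1\otimes y$.

\begin{lemma}\label{lem:primitive}
We have $\|\delta y\|=\dist(y,K)$, and $\delta$ induces an isomorphism $\gr(C/K)\cong N$.
\end{lemma}
\begin{proof}
Multiplication $C\otimes C\to C$ is contractive. So $C\otimes C$ is the orthogonal sum of $1\otimes C$ and the kernel of multiplication, and this kernel maps isometrically onto $(C/K)\otimes C$. This proves the first assertion and shows that $\omega(C/K)=R/\kappa$. An element of $\ker\varepsilon$ is invariant in $R/\kappa$ exactly when it is primitive. Now apply Lemma \ref{lem:invariants}.
\end{proof}

If $\dist(y,K)\le\rho$, we write $[y]_\rho\in N_\rho$ for the class of $\delta y$. Since $C/K$ is immediate,
\begin{equation}\label{eq:notattained}
\dist(y,K)<|y|\qquad\text{for all }y\in C^\times.
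\end{equation}
In particular the distance from $y\notin K$ to $K$ is never attained.

\subsection{A criterion for splitness}
Let $V$ be finite-dimensional, and let $B_V\subseteq R$ be generated by the matrix coefficients of $\omega(V)$. A flag in $V$ gives a flag in $\omega(V)$ whose successive quotients are trivial comodules. So $B_V$ is a graded Hopf subalgebra, and
\[H_V:=\Spec(B_V\otimes_\kappa k)\]
is a unipotent group scheme of finite type over $k$, with $\Hom(H_V,\Ga)=(N\cap B_V)\otimes_\kappa k$. By Lemma \ref{lem:invariants}, $V$ is cartesian if and only if $H_V$ is trivial.

In the next proof, splitness is tested on the maximal commutative $p$-torsion quotient. This idea is found in work of Rosengarten \cite{Ros}.

\begin{lemma}\label{lem:split}
The group $H=H_V$ is split if and only if $N\cap B_V$ is locally free. If it is split and nontrivial, then some homogeneous $\xi\in N\cap B_V$ defines a surjection $H\to\Ga$ with split kernel.
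\end{lemma}
\begin{proof}
If $H$ is split, then $\mathcal O(H)$ is a polynomial ring. Local freeness then follows from Lemma \ref{lem:euclid}(ii) and Corollary \ref{cor:free}.

Suppose that $N\cap B_V$ is locally free. The relative Frobenius $\mathcal O(H^{(p)})\to\mathcal O(H)$ is injective on primitive elements. A map from a connected coalgebra with this property is injective \cite[\S5.3]{Mon}. Hence $H$ is smooth. It is also connected, since a nontrivial $\pi_0(H)$ would give a nonzero primitive element which is algebraic over $k$.

Let $H^*$ be the subgroup generated by commutators and $p$-th powers. By \S\ref{sec:groups}(iii), finitely many homogeneous elements of $N\cap B_V$ generate $\mathcal O(H/H^*)$. Let $\xi_1,\dots,\xi_s$ be a homogeneous basis of the $\kappa[F]$-module which they generate. These define a closed embedding $H/H^*\to\Ga^s$. They satisfy no additive relation, so this is an isomorphism.

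Put $A=H/[H,H]$. Each $p^jA/p^{j+1}A$ is a quotient of $A/pA=H/H^*$, so $A$ is split. The $i$-th quotient of the lower central series of $H$ is generated by the image of the iterated commutator map from $A^i$, so it is split by \S\ref{sec:groups}(ii). Therefore $H$ is split.

Finally, $H^*$ is generated by images of $H\times H$ and $H$, so it is split. If $H\neq1$ then $s\ge1$, and $\ker\xi_1$ is an extension of $\Ga^{s-1}$ by $H^*$.
\end{proof}

\subsection{Making a normed space cartesian}\label{sec:descent}
\begin{proposition}\label{prop:descent}
If $H_V$ is split, then there is a closed subfield $K'\subseteq C$, approximable over $K$, such that $V\otimes K'$ is cartesian.
\end{proposition}
\begin{proof}
We use induction on $\dim H_V$, for all complete fields at once. Suppose $H_V\ne1$, and take $\xi=[y]_\rho$ as in Lemma \ref{lem:split}. Let $K_1$ be the closure of $K(y)$ in $C$.

Since $\xi$ is transcendental over $\kappa$, the powers of $\delta y$ are orthogonal over $1\otimes C$. So $\omega(K[y])=\kappa[\xi]$. Let $h\in K[Y]$ be nonconstant, with Hasse derivatives $h^{[i]}$. Taylor's formula in $C\otimes C$ gives
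\[0<\max_{i\ge1}|h^{[i]}(y)|\rho^i=\|\delta(h(y))\|=\dist(h(y),K).\]
Thus $h(y)\neq0$, and the maximum is $<|h(y)|$ by \eqref{eq:notattained}. It follows that $h(y')$ and $h(y)$ have the same leading term whenever $y'\in K$ and $|y-y'|$ is close enough to $\rho$. The same then holds for any finite set of nonzero rational functions. Hence $K(y)$, and so $K_1$, is approximable over $K$.

The field $C$ is also a maximal immediate extension of $K_1$. There is a natural map of Hopf algebras $R\to R_1=\gr(C\otimes_{K_1}C)$, which kills $\xi$. It identifies the group $H_1$ attached to the $K_1$-space $V\otimes K_1$ with a closed subgroup of $\ker\xi\subseteq H_V$. We claim that $H_1=\ker\xi$. Given this, $H_1$ is split of smaller dimension, and induction finishes the proof.

By \S\ref{sec:groups}(iv), it suffices to show that each $R_1$-invariant element of $R=\omega(C)$ is invariant under $\ker\xi$. By Lemma \ref{lem:invariants} over $K_1$, these invariants are $\gr(C\otimes K_1)$. After approximating and clearing a denominator, we may consider the leading term $\bar w\in R$ of an element $w\in C\otimes K[y]$.

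Regard $w$ as a vector of the normed $K$-space $C\otimes K[y]$. As such it gives an $R$-invariant element of
\[\omega(C\otimes K[y])=R\otimes_\kappa\kappa[\xi],\]
whose image under $1\otimes\varepsilon$ is $\bar w$. The group $\ker\xi$ acts trivially on $\kappa[\xi]$, so $1\otimes\varepsilon$ is equivariant for it. Thus $\bar w$ is invariant under $\ker\xi$.
\end{proof}

\section{Criteria for optimal approximation}\label{sec:criteria}
In this section $K$ is complete and F-finite.

\begin{theorem}\label{thm:criteria}
The following are equivalent:
\begin{enumerate}
\item $K$ has optimal approximation.
\item The infimum of $|\Phi(x)-a|$ is attained for every critical $\Phi$ and every $a\in K$.
\item $N$ is locally free.
\item Every finite-dimensional normed $K$-space becomes cartesian over some closed subfield $K'\subseteq C$ which is approximable over $K$.
\end{enumerate}
In particular, (iii) and (iv) do not depend on the choice of $C$.
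\end{theorem}

The implication (i)$\Rightarrow$(ii) is trivial. The implication (iii)$\Rightarrow$(iv) follows from Lemma \ref{lem:split} and Proposition \ref{prop:descent}. We prove the other two below.

\subsection{Relations among primitive elements}
Together with Corollary \ref{cor:free}, the next lemma proves (ii)$\Rightarrow$(iii).

\begin{lemma}\label{lem:relation}
Let $\Phi$ be critical of level $r$. Suppose that $\overline\Phi(\xi)=0$, where $\xi=([y_i]_{\rho_i})_i\neq0$. Then there is $a\in K$ with $|\Phi(y)-a|<r$. For any such $a$ and all $x\in K^n$,
\[\nu(y-x)>1,\qquad|\Phi(x)-a|=r\,\nu(y-x).\]
Moreover $\inf_x\nu(y-x)=1$.
\end{lemma}
\begin{proof}
The element $\delta(\Phi(y))=\Phi(\delta y)$ has class $\overline\Phi(\xi)=0$ in degree $r$. So $\dist(\Phi(y),K)<r$. We have $\dist(y_i,K)\le\rho_i$ for all $i$, with equality for some $i$, and that distance is not attained. This gives the assertions about $\nu$. The remaining equality follows from \eqref{eq:critical}.
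\end{proof}

\subsection{Division algebras}
Let $D$ be a division algebra of dimension $n$ over $K$, not necessarily central. Let $Q(v)$ be the determinant of left multiplication by $v$. Since $K$ is complete, $|v|=|Q(v)|^{1/n}$ is the unique valuation of $D$ extending that of $K$ \cite{TW}. The algebra is defectless exactly when it is cartesian.

\begin{proposition}\label{prop:division}
If condition (iv) of Theorem \ref{thm:criteria} holds, then $D$ is cartesian.
\end{proposition}
\begin{proof}
Choose $K'$ such that $D'=D\otimes K'$ is cartesian. For a $t$-orthogonal basis $e_i$ of $D$ and $c\in K^n$,
\[t\max|c_i||e_i|\le\bigl|Q\bigl(\textstyle\sum c_ie_i\bigr)\bigr|^{1/n}\le\max|c_i||e_i|.\]
By approximability these inequalities hold for $c\in K'^n$. The tensor norm satisfies the same inequalities. Letting $t\to1$ gives $|Q(v)|=\|v\|^n$ on $D'$.

Let $v_1,\dots,v_n$ be an orthogonal basis of $D'$, and write $Q(\sum Y_iv_i)=\sum_Iq_IY^I$. The tensor norm is submultiplicative, so expanding the determinant in this basis gives
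\[|q_I|\le s_I:=\prod_i\|v_i\|^{I_i}.\]
The $q_I$ are polynomials over $K$ in the coordinates of the $v_i$. So there are $v_i'\in D$ whose corresponding coefficients satisfy $|q_I'-q_I|<s_I$. For $0\neq c\in K^n$ we obtain
\[\bigl|Q\bigl(\textstyle\sum c_iv_i'\bigr)-Q\bigl(\sum c_iv_i\bigr)\bigr|<(\max|c_i|\|v_i\|)^n=\bigl|Q\bigl(\sum c_iv_i\bigr)\bigr|.\]
Hence $|\sum c_iv_i'|=\max|c_i|\|v_i\|$, and the $v_i'$ form an orthogonal basis.
\end{proof}

Taking $D=K^{1/q}$ shows that (iv) gives $K$ an orthogonal basis over $K^q$, for every power $q$ of $p$.

\subsection{Additive equations}
\begin{proof}[Proof of (iv)$\Rightarrow$(i) in Theorem \ref{thm:criteria}]
Let $f\ne0$ be additive, let $a\in K$, and put $r=\inf|f(x)-a|$.

\emph{Step 1: a limiting seminorm.} By the ungraded form of Lemma \ref{lem:euclid}(i), we may assume that the principal part $P$ of $f$ involves all the variables and has no nontrivial zero over $K$. Put $q=\max q_i$, and let $s^q\in K^q$ act on the $i$-th coordinate by $s^{q/q_i}$. Then $P$ is an injective linear map between finite-dimensional spaces over the complete field $K^q$. So $|P(x)|\ge c\max|x_i|^{q_i}$ for some $c>0$, and any sequence $x^{(j)}$ with $|f(x^{(j)})-a|\to r$ is bounded. Fix such a sequence.

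Let $E_d$ be the $K$-span of $1$ and the $X_i^{p^e}$ with $e\le d$, and choose $d\ge1$ with $f\in E_d$. Passing to the limit along a nonprincipal ultrafilter defines a seminorm
\[\|g\|=\lim|g(x^{(j)})|\]
on $E_d$, with $\|1\|=1$ and $\|f-a\|=r$. If $(u_l)$ is an orthogonal basis of $K$ over $K^p$, then
\begin{equation}\label{eq:frobenius}
\bigl\|\textstyle\sum u_lg_l^p\bigr\|=\max|u_l|\|g_l\|^p\qquad(g_l\in E_{d-1}).
\end{equation}

\emph{Step 2: a system with unit Jacobian.} Let $U\subseteq V$ be the quotients of $E_{d-1}\subseteq E_d$ by their null spaces. Equation \eqref{eq:frobenius} says that $K\otimes_{K^p}U^p\to V$ is an isometric embedding. Choose $K'$ as in (iv) so that $V'=V\otimes K'$ is cartesian. Let $e_0=1,e_1,\dots,e_s$ be an orthogonal basis of $U'=U\otimes K'$.

Extending scalars, $K'\otimes_{K'^p}U'^p\to V'$ is an isometric embedding. So the elements $v_i=e_i^p$ are orthogonal and have norms $\|e_i\|^p$. Complete them to an orthogonal basis $v_0,\dots,v_m$ of $V'$, and write
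\[e_i=\sum_{l=0}^m\mu_{il}v_l,\qquad|\mu_{il}|\|v_l\|\le\|e_i\|.\]
Put $z_0=1$ and consider the system
\begin{equation}\label{eq:system}
z_i=\Bigl(\sum_{l=0}^m\mu_{il}z_l\Bigr)^p\quad(1\le i\le s),\qquad|z_l|\le\|v_l\|\quad(1\le l\le m).
\end{equation}

A solution in $K'$ defines a contractive linear form $\lambda:V'\to K'$ with $\lambda(1)=1$ and $\lambda(g^p)=\lambda(g)^p$ for $g\in U'$. On $E_d$ this form is evaluation at the point $x=(\lambda(X_i))_i$. Consequently
\begin{equation}\label{eq:point}
|g(x)|\le\|g\|\qquad\text{for all }g\in E_d.
\end{equation}

It is enough to satisfy the bounds in \eqref{eq:system} and to solve the $i$-th equation up to an error $<\|v_i\|$. Indeed, replace $z_1,\dots,z_s$ by the right-hand sides. If the largest relative error was $\eta<1$, it becomes at most $\eta^p$, so iteration converges to a solution.

\emph{Step 3: solving the system.} Lift the $e_i$ to $E_{d-1}\otimes K'$ and the $v_l$ to $E_d\otimes K'$, keeping $e_0=1$ and $v_i=e_i^p$ for $i\le s$. Put $z_l^{(j)}=v_l(x^{(j)})$. The limiting seminorm on $E_d\otimes K'$ is bounded by the tensor seminorm. So $\lim|z_l^{(j)}|\le\|v_l\|$, and the errors in the equations of \eqref{eq:system} tend to zero along the ultrafilter. Lemma \ref{lem:rounding}, applied over $K'$, now gives the required approximate solution.

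By \eqref{eq:point} there is $x\in K'^n$ with $|f(x)-a|\le r$. If $r>0$, approximability gives such a point over $K$. If $r=0$, Lemma \ref{lem:ec} does.
\end{proof}

\begin{corollary}\label{cor:torsors}
Suppose that $K$ has optimal approximation. If a finite system of additive equations $f_l(x)=a_l$ over $K$ has a solution in an immediate extension, then it has one in $K$.
\end{corollary}
\begin{proof}
Choose $C$ to contain a solution $y$. Choose $d\geq1$ with all $f_l\in E_d$, and put $\|g\|=|g(y)|$. The $u_l$ remain orthogonal over $C^p$ because $\gr C=\kappa$. So \eqref{eq:frobenius} holds, and Step 2 above applies to this seminorm.

The elements $v_l(y)\in C$ solve \eqref{eq:system}. Elements of $K'$ with the same leading terms solve it approximately, so there is an exact solution in $K'$. Since $\|f_l-a_l\|=0$, the inequality \eqref{eq:point} gives a solution of the original system in $K'$. Apply Lemma \ref{lem:ec}.
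\end{proof}

\section{The stability theorem}\label{sec:stability}
Now assume that $K$ is complete and F-finite and has optimal approximation. Completions of finitely generated extensions of $K$ are again F-finite.

\subsection{Extension of scalars}
Let $L_0$ be either a finite extension of $K$, or $K(T)$ with a Gauss norm
\[\bigl|\textstyle\sum c_iT^i\bigr|=\max|c_i|\tau^i\qquad(\tau>0).\]
Let $L$ be the completion of $L_0$. Every finite-dimensional $K$-subspace of $L_0$ is cartesian. In the first case this is Proposition \ref{prop:division}. In the second it holds because the elements $T^i/h$ are orthogonal for each nonzero $h\in K[T]$.

It follows that $\gr(L_0\otimes C)=\gr L_0$. So the tensor norm on $L_0\otimes C$ is multiplicative, and the fraction field of this ring is an immediate extension of $L_0$. Choose a maximal immediate extension $C_L$ of that field. It is a maximal immediate extension of $L$; let $N_L$ be the corresponding module of primitive elements.

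\begin{lemma}\label{lem:scalars}
The classes $[y]_\rho\in N_L$ with $y\in L_0\otimes C$ form a locally free $(\gr L)[F]$-submodule. In particular, if $L/K$ is finite then $L$ has optimal approximation.
\end{lemma}
\begin{proof}
The map $L_0\otimes(C/K)\to C_L/L$ is an isometric embedding. So these classes form the module $\gr L\otimes_\kappa N$. This is locally free because $N$ is, by Theorem \ref{thm:criteria}. If $L/K$ is finite, then $L\otimes C$ is a spherically complete field and so equals $C_L$. Hence $N_L$ is locally free.
\end{proof}

\subsection{Gauss extensions}
\begin{proposition}\label{prop:gauss}
The completion $L$ of $K(T)$ for a Gauss norm has optimal approximation.
\end{proposition}
\begin{proof}
We show that $N_L$ is locally free. Suppose not. By Corollary \ref{cor:free} there are a critical polynomial $\Phi$, of level $r$ say, and $y\in C_L^n$, such that
\[\xi=([y_i]_{\rho_i})_i\ne0,\qquad\overline\Phi(\xi)=0.\]
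We may choose the coefficients of $\Phi$, and the element $a$ of Lemma \ref{lem:relation}, in $L_0=K(T)$. We will show that $\xi$ is represented by elements of $L_0\otimes C$. This contradicts Lemma \ref{lem:scalars} and Corollary \ref{cor:free}.

\emph{Step 1: a contraction.} Write $\Phi=P+\ell$ with $P$ the principal part, and put $q=\max q_i$. Let $(u_\beta)$ be an orthogonal basis of $K$ over $K^q$. The products $w_\alpha=u_\beta T^j$ with $0\le j<q$ form an orthogonal basis of $L_0$ over $L_0^q$.

The map $P$ is injective on $L_0^n$, and its image is an $L_0^q$-subspace of $L_0$. Let $\Lambda:L_0\to L_0^n$ be an orthogonal projection onto this subspace followed by $P^{-1}$. Then $\Lambda$ is additive, $\Lambda P=\mathrm{id}$, and $\nu(\Lambda b)\le|b|/r$. Moreover
\begin{equation}\label{eq:cartier}
\Lambda\Bigl(\sum_\alpha w_\alpha b_\alpha^q\Bigr)_i=\sum_\alpha\Lambda(w_\alpha)_i\,b_\alpha^{q/q_i}.
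\end{equation}

Put $\Theta(x)=\Lambda(a-\ell(x))$. For $x,z\in L_0^n$, the estimate \eqref{eq:critical} gives
\[\nu(\Theta x-\Theta z)\le\max\{1,\nu(x-z)^{1/p}\}.\]
Also $\Theta z-z=\Lambda(a-\Phi(z))$, so $\nu(\Theta z-z)\le\nu(y-z)$ by Lemma \ref{lem:relation}. Letting $\nu(y-z)$ tend to $1$, we obtain $\nu(y-\Theta x)\le\nu(y-x)^{1/p}$. The iterates $x^{(j)}=\Theta^j(0)$ therefore satisfy
\begin{equation}\label{eq:iterates}
\nu(y-x^{(j)})\le s_j:=\nu(y)^{1/p^j},
\end{equation}
and $s_j$ decreases to $1$.

\emph{Step 2: the degrees stay bounded.} Let $h\in K[T]$ be a common denominator of $a$, the coefficients of $\Phi$, and the $\Lambda(w_\alpha)_i$. Put
\[A_m=\{g/h^m:\ g\in K[T],\ \deg g\le m(1+\deg h)\}.\]
These spaces increase with $m$, exhaust $K[T,1/h]$, and satisfy $A_mA_{m'}\subseteq A_{m+m'}$. If $b=\sum w_\alpha b_\alpha^q$ lies in $A_{qm}$, then every $b_\alpha$ lies in $A_m$.

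Choose $c$ such that all the elements just listed lie in $A_c$, and choose $m\ge4c$ divisible by $p$. Put $S=\prod_iA_{qm/q_i}$. For $x\in S$ we have
\[a-\ell(x)\in A_{c+qm/p}\subseteq A_{q(c+m/p)}.\]
So \eqref{eq:cartier} gives
\[\Theta(x)_i\in A_{c+(q/q_i)(c+m/p)}\subseteq A_{qm/q_i}.\]
Thus every $x^{(j)}$ lies in the finite-dimensional $K$-space $S$.

\emph{Step 3: passing to the ground field.} Let $(e_{i\gamma})_\gamma$ be an orthogonal basis of $A_{qm/q_i}$, and write $x_i^{(j)}=\sum_\gamma c^{(j)}_{i\gamma}e_{i\gamma}$. By \eqref{eq:iterates}, the closed balls in $C$ with centres $c_{i\gamma}^{(j)}$ and radii $\rho_is_j^{1/q_i}/|e_{i\gamma}|$ are nested as $j$ grows. Since $C$ is spherically complete, they have a common point $c_{i\gamma}$.

Put $y_i'=\sum_\gamma e_{i\gamma}\otimes c_{i\gamma}\in L_0\otimes C$. Then $\nu(y-y')\le s_j$ for all $j$, so $|y_i-y_i'|\le\rho_i$. By \eqref{eq:notattained}, applied to $C_L/L$, we get $\dist(y_i-y_i',L)<\rho_i$. Hence $\xi_i=[y_i']_{\rho_i}$, as required.
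\end{proof}

\subsection{Abhyankar extensions}
\begin{theorem}\label{thm:stability}
Let $K$ be complete and F-finite, with optimal approximation. Then the completion $L$ of any Abhyankar extension of $K$ has optimal approximation.
\end{theorem}
\begin{proof}
In the given extension, choose lifts of a transcendence basis of the residue extension, together with elements whose values form a rational basis of $|L^\times|/|K^\times|$. By hypothesis these make up a transcendence basis $T_1,\dots,T_d$. The valuation on $K(T_1,\dots,T_d)$ is an iterated Gauss norm, and $L$ is finite over the completion of this field. Apply Proposition \ref{prop:gauss} $d$ times, and then Lemma \ref{lem:scalars}.
\end{proof}

\begin{corollary}\label{cor:examples}
Let $K$ be a complete, F-finite valued field which is algebraically closed or spherically complete, and let $L$ be the completion of an Abhyankar extension of $K$. Then $L$ has optimal approximation, and both conclusions of Theorem \ref{intro:applications} hold for $L$.
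\end{corollary}
\begin{proof}
Over an algebraically closed field, every nonzero additive polynomial is surjective. Over a spherically complete field, $N=0$ and Theorem \ref{thm:criteria} applies. So $K$ has optimal approximation in both cases. Now use Theorem \ref{thm:stability}, Proposition \ref{prop:division} and Corollary \ref{cor:torsors}.
\end{proof}

\end{document}
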